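\documentclass[11pt,leqno]{amsart}
\usepackage[top=1.5in,bottom=1.3in,left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Riemann-Roch polynomials from the singular locus]{Riemann-Roch polynomials of O'Grady's manifolds from the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short argument for the Riemann-Roch polynomials of both OG6 and OG10, first computed by R\'ios Ortiz. Each manifold is the blow-up of a moduli space along its singular locus, and the Hilbert polynomial of that locus is a finite difference of the Riemann-Roch polynomial.
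\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Hyperk\"ahler} (HK) manifold we mean a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. On such a manifold, as on a K3 surface, the Euler characteristic of a line bundle is a polynomial in a single number, namely its Beauville-Bogomolov square. This is the Riemann-Roch polynomial.

For Beauville's two series $K3^{[n]}$ and $\mathrm{Kum}_n$ \cite{Bea83}, the polynomial is known from \cite{EGL01} and \cite{Nie03}. For O'Grady's manifolds OG10 and OG6 \cite{OG99,OG03} it was found by R\'ios Ortiz \cite{RO24}, who showed that they share their polynomials with $K3^{[5]}$ and $\mathrm{Kum}_3$ respectively. The purpose of this paper is to give a simpler proof of his result (Theorem \ref{thm:main} below).

The earlier proofs handle the two dimensions by unrelated means. For OG10, \cite{RO24} studies direct images along the compactified intermediate Jacobian fibration of Laza-Sacc\`a-Voisin \cite{LSV17}. Debarre-Huybrechts-Macr\`i-Voisin \cite[Theorem 3.1]{DHMV24} streamlined this argument and extended it to all Lagrangian fibrations over $\mathbb P^n$ carrying a principal polarization. That hypothesis fails for OG6. There \cite{RO24} evaluates the polynomial at two uniruled divisors, whose geometry is taken from \cite{MRS18} and \cite{Nag14}. A formula for OG6 in a different normalization had been obtained by Cao-Jiang \cite{CJ20}, from the Chern numbers computed in \cite{MRS18} and the Rozansky-Witten formula of \cite{Nie03}.

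We work directly with the construction that defines the two manifolds. Each is the blow-up of a moduli space $Y$ along its singular locus $\Sigma$. Sections of an ample line bundle on $Y$ are counted by one value of the Riemann-Roch polynomial, and those that vanish on $\Sigma$ are counted by another. The difference of the two values is therefore the Hilbert polynomial of $\Sigma$. This is easy to write down, because $\Sigma$ is the quotient by an involution of either $W\times W$, with $W$ the Hilbert square of a K3 surface, or an abelian fourfold.

No Lagrangian fibration, second divisor or Chern number is needed, and we never have to describe or resolve the exceptional divisor. Besides the construction, we use two numbers for each manifold, both due to Rapagnetta \cite{Rap07,Rap08}: the Fujiki constant and the square of the exceptional divisor. For OG6 these also enter the proof in \cite{RO24}. For OG10 the argument of \cite{DHMV24} recovers the Fujiki constant, whereas we quote it.

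The idea of testing the polynomial against the exceptional divisor comes from the treatment of OG6 in \cite{RO24}. The value used there is the case $k=0$ of our equation \eqref{eq:diff6}. What we add is the twist by an ample line bundle on $Y$, which turns that one value into an identity of polynomials and works equally well in dimension $10$.

\section{Preliminaries}

Throughout, $X$ is a HK manifold of dimension $2n$, with Beauville-Bogomolov form $q_X$ and Fujiki constant $c_X>0$. The form $q_X$ is positive on K\"ahler classes, and for $\alpha,\beta\in H^2(X,\Q)$ we have
\begin{equation}\label{eq:fujiki}
\int_X\alpha^{2n}=c_X\,q_X(\alpha)^n,\qquad
\int_X\alpha^{2n-1}\beta=c_X\,q_X(\alpha)^{n-1}q_X(\alpha,\beta).
\end{equation}
The first formula is Fujiki's relation and the second is its derivative in the direction $\beta$.

\begin{thm}[Huybrechts; {\cite[Corollary 23.18]{GHJ03}}, see also {\cite[\S 2.2]{DHMV24}}]\label{thm:huy}
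There is a polynomial $RR_X\in\Q[t]$, depending only on the deformation class of $X$, such that
\[
\chi(X,L)=RR_X(q_X(L))
\]
for every line bundle $L$ on $X$. Its leading term is $\frac{c_X}{(2n)!}t^n$ and its constant term is $n+1$.
\end{thm}

\begin{defn}
We call $RR_X$ the \emph{Riemann-Roch polynomial} of $X$. To avoid denominators we set $P_X(k):=RR_X(2k)$, so that
\begin{equation}\label{eq:ends}
P_X(k)=\frac{2^nc_X}{(2n)!}\,k^n+\dots+(n+1).
\end{equation}
\end{defn}

\begin{exmp}[\cite{EGL01,Nie03}]
For the deformation types $K3^{[n]}$ and $\mathrm{Kum}_n$ one has, respectively,
\[
RR_X(t)=\binom{t/2+n+1}{n}\qquad\text{and}\qquad RR_X(t)=(n+1)\binom{t/2+n}{n}.
\]
\end{exmp}

Here is the statement that we are going to prove.

\begin{thm}[R\'ios Ortiz \cite{RO24}]\label{thm:main}
Manifolds of OG10-type have the same Riemann-Roch polynomial as those of $K3^{[5]}$-type, and manifolds of OG6-type have the same as those of $\mathrm{Kum}_3$-type. Explicitly,
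\[
RR_{\mathrm{OG10}}(t)=\binom{t/2+6}{5},\qquad RR_{\mathrm{OG6}}(t)=4\binom{t/2+3}{3}.
\]
\end{thm}

By deformation invariance it is enough to treat one manifold of each type. We do so in Propositions \ref{prop:OG10} and \ref{prop:OG6}.

\section{Hyperk\"ahler blow-ups}

Let $Y$ be a normal projective variety of dimension $2n$, and let $\Sigma\subset Y$ be a reduced and irreducible closed subvariety of codimension at least $2$. Let $\pi:X\to Y$ be the blow-up of $\Sigma$. We make two assumptions:
\begin{itemize}
\item $X$ is a HK manifold.
\item The divisor $E:=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is irreducible.
\end{itemize}
Fix an ample line bundle $H$ on $Y$ and put
\[
L:=\pi^*H,\qquad e:=-\tfrac12\,q_X(E),\qquad k_m:=\tfrac12\,m^2q_X(L).
\]

\begin{prop}\label{prop:diff}
We have $q_X(L)>0$, and for all $m\gg0$
\begin{equation}\label{eq:diff}
P_X(k_m)-P_X(k_m-e)=h^0(\Sigma,H^{m}|_\Sigma).
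\end{equation}
\end{prop}

\begin{proof}
The line bundle $L$ is nef and big, so $q_X(L)\geq0$, and $q_X(L)\neq0$ by \eqref{eq:fujiki}. Since $\pi(E)=\Sigma$ has dimension at most $2n-2$, we have $L^{2n-1}\cdot E=0$. Then \eqref{eq:fujiki} gives $q_X(L,E)=0$, so the left hand side of \eqref{eq:diff} equals
\[
\chi(X,L^m)-\chi(X,L^m(-E)).
\]

As $Y$ is normal, $\pi_*\O_X=\O_Y$. A local function on $Y$ vanishes on $\Sigma$ exactly when its pullback vanishes on $E$. Both $\Sigma$ and $E$ are reduced, so this says that $\pi_*\O_X(-E)=\I_\Sigma$.

The $\pi$-ample line bundle $\I_\Sigma\cdot\O_X$ is a positive power of $\O_X(-E)$, because $E$ is irreducible. Hence $L^m(-E)$ is ample for $m\gg0$. The canonical bundle of $X$ is trivial, so Kawamata-Viehweg vanishing and the projection formula give
\[
\chi(X,L^m)=h^0(Y,H^m),\qquad \chi(X,L^m(-E))=h^0(Y,\I_\Sigma\otimes H^m).
\]
For $m\gg0$ we have $H^1(Y,\I_\Sigma\otimes H^m)=0$ by Serre vanishing. The difference of these two numbers is then $h^0(\Sigma,H^m|_\Sigma)$.
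\end{proof}

The numbers $k_m$ are pairwise distinct for $m>0$, so \eqref{eq:diff} determines the polynomial $P_X(k)-P_X(k-e)$. We will use it together with the following elementary facts.

\begin{lem}\label{lem:elementary}
Let $e\neq0$ and let $P$ be a polynomial with leading term $ak^n$, where $n\geq1$.
\begin{enumerate}
\item The leading term of $P(k)-P(k-e)$ is $nea\,k^{n-1}$.
\item $P$ is determined by $P(k)-P(k-e)$ and $P(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is the binomial formula. Item (2) holds because a periodic polynomial is constant.
\end{proof}

As a first illustration we recover the formula of \cite{EGL01} for $K3^{[2]}$, which will be needed in the next section.

\begin{exmp}\label{ex:K32}
Let $S$ be a projective K3 surface. Then $X=S^{[2]}$ is the blow-up of $Y=\Sym^2S$ along the diagonal $\Sigma\cong S$, with $c_X=3$ and $q_X(E)=-8$ \cite{Bea83}. Thus $e=4$ and $P_X(k)=\frac12k^2+\dots+3$. By Riemann-Roch on $S$, the right hand side of \eqref{eq:diff} is $ak_m+2$ for a constant $a$. Lemma \ref{lem:elementary}(1) forces $a=4$. Since $\binom{k+3}{2}-\binom{k-1}{2}=4k+2$, Lemma \ref{lem:elementary}(2) yields $P_X(k)=\binom{k+3}{2}$.
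\end{exmp}

\section{Riemann-Roch polynomial for OG10}

Let $S$ be a projective K3 surface with a generic polarization, as in \cite{OG99}. Let $Y$ be the moduli space of semistable sheaves on $S$ with Mukai vector $(2,0,-2)$. Write $\Sigma$ for its reduced singular locus and set $W:=S^{[2]}$. We recall what is needed about this construction.

\begin{thm}[O'Grady, Lehn-Sorger, Rapagnetta]\label{thm:model10}\leavevmode
\begin{enumerate}
\item $Y$ is a normal projective variety of dimension $10$. Its blow-up $X$ along $\Sigma$ is O'Grady's tenfold, and the exceptional divisor $E$ is irreducible.
\item $\Sigma\cong\Sym^2W$.
\item $c_X=945$ and $q_X(E)=-6$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{OG99}, \cite[Th\'eor\`eme 1.1]{LS06} and \cite[Theorem 4.4]{KLS06}; there is a summary in \cite[\S\S1--2]{BG22}. Item (3) is in \cite[\S3]{Rap08}.

\begin{rem}
The map in (2) sends $\{Z,Z'\}$ to $[\I_Z\oplus\I_{Z'}]$. This bijection is an isomorphism of varieties because $\Sigma$ is normal. Indeed, $\Sigma$ is smooth where $Z\neq Z'$, and at the remaining points it is locally $\C^4\times(\C^4/\pm1)$ by \cite[Th\'eor\`eme 4.5]{LS06}.
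\end{rem}

\begin{prop}\label{prop:OG10}
For $X$ as above, $P_X(k)=\binom{k+6}{5}$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:diff} with $e=3$. By \eqref{eq:ends}, $P_X(k)=\frac1{120}k^5+\dots+6$.

Let $\rho:W\times W\to\Sigma$ be the quotient by the exchange of factors $\iota$. The sections of $H^m|_\Sigma$ are the $\iota$-invariant sections of its pullback. Since $H^1(W,\O_W)=0$, every line bundle on $W\times W$ is an exterior product \cite[Exercise III.12.6]{Har77}. The bundle $\rho^*(H|_\Sigma)$ is ample and $\iota$-invariant, so it is isomorphic to $N\boxtimes N$ for an ample line bundle $N$ on $W$. The natural action of $\iota$ on this pullback agrees up to a sign with the exchange of the two tensor factors. For even $m$ the sign disappears, and we get
\[
H^0(\Sigma,H^m|_\Sigma)\cong\Sym^2H^0(W,N^m).
\]

Put $r:=q_W(N)/q_X(L)>0$. By Kodaira vanishing and Example \ref{ex:K32}, we have $h^0(W,N^m)=\binom{rk_m+3}{2}$ for $m>0$. Equation \eqref{eq:diff} for large even $m$ therefore gives the identity of polynomials
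\begin{equation}\label{eq:diff10}
P_X(k)-P_X(k-3)=\frac12\binom{rk+3}{2}\left(\binom{rk+3}{2}+1\right).
\end{equation}
The leading coefficient is $5\cdot3\cdot\frac1{120}=\frac18$ on the left and $\frac{r^4}{8}$ on the right. Hence $r=1$, and the right hand side is $\frac18(k+2)(k+3)(k^2+5k+8)$. On the other hand
\begin{align*}
\binom{k+6}{5}-\binom{k+3}{5}
&=\frac{(k+2)(k+3)}{120}\Big((k+4)(k+5)(k+6)-(k-1)k(k+1)\Big)\\
&=\frac18(k+2)(k+3)(k^2+5k+8).
\end{align*}
Both $P_X(k)$ and $\binom{k+6}{5}$ take the value $6$ at $k=0$, so they are equal by Lemma \ref{lem:elementary}(2).
\end{proof}

\section{Riemann-Roch polynomial for OG6}

Let $A$ be the Jacobian of a very general curve of genus $2$, and set $T:=A\times A^\vee$. Now let $Y$ be the fiber over the origin of the Albanese map of the moduli space of semistable sheaves on $A$ with Mukai vector $(2,0,-2)$, as in \cite{OG03}. Again $\Sigma$ denotes the reduced singular locus of $Y$.

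\begin{thm}[O'Grady, Lehn-Sorger, Rapagnetta]\label{thm:model6}\leavevmode
\begin{enumerate}
\item $Y$ is a normal projective variety of dimension $6$. Its blow-up $X$ along $\Sigma$ is O'Grady's sixfold, and the exceptional divisor $E$ is irreducible.
\item $\Sigma\cong T/\pm1$.
\item $c_X=60$ and $q_X(E)=-8$.
\end{enumerate}
\end{thm}

Items (1) and (2) come from \cite{OG03} and \cite{LS06}, and are recalled in \cite[\S2]{MRS18}. Item (3) is in \cite[Theorems 3.3.1 and 3.5.1]{Rap07}.

We will count sections on $\Sigma$ in the classical way for Kummer varieties, using the holomorphic Lefschetz formula \cite[Theorem 4.12]{AB68}. Suppose that an involution $\iota$ of a compact complex manifold has isolated fixed points and acts on a line bundle $M$. The formula states that
\begin{equation}\label{eq:lefschetz}
\sum_i(-1)^i\operatorname{tr}\big(\iota\mid H^i(M)\big)=\sum_{\iota(p)=p}\frac{\operatorname{tr}(\iota\mid M_p)}{\det(1-d\iota_p)}.
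\end{equation}

\begin{prop}\label{prop:OG6}
For $X$ as above, $P_X(k)=4\binom{k+3}{3}$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:diff} with $e=4$. By \eqref{eq:ends}, $P_X(k)=\frac23k^3+\dots+4$.

Let $\rho:T\to\Sigma$ be the quotient by $\iota=-1$, and let $M:=\rho^*(H|_\Sigma)$. This is an ample line bundle on an abelian fourfold. So for $m>0$ the bundle $M^m$ has no higher cohomology, and $h^0(T,M^m)=dm^4$ with $d=h^0(T,M)$.

The involution has $2^8$ fixed points, and $\det(1-d\iota_p)=2^4$ at each of them. It acts trivially on the fibers of $M^m$ at these points, since $M$ is pulled back from the quotient. By \eqref{eq:lefschetz}, the trace of $\iota$ on $H^0(T,M^m)$ is $2^8/2^4=16$. Therefore
\[
h^0(\Sigma,H^m|_\Sigma)=\dim H^0(T,M^m)^\iota=\tfrac12(dm^4+16)=ak_m^2+8,
\]
where $a=2d/q_X(L)^2$. By \eqref{eq:diff} we get $P_X(k)-P_X(k-4)=ak^2+8$, and Lemma \ref{lem:elementary}(1) gives $a=3\cdot4\cdot\frac23=8$. Thus
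\begin{equation}\label{eq:diff6}
P_X(k)-P_X(k-4)=8k^2+8.
\end{equation}
On the other hand
\[
4\binom{k+3}{3}-4\binom{k-1}{3}=\frac23\Big((k+1)(k+2)(k+3)-(k-1)(k-2)(k-3)\Big)=8k^2+8.
\]
Both $P_X(k)$ and $4\binom{k+3}{3}$ take the value $4$ at $k=0$, so they are equal by Lemma \ref{lem:elementary}(2).
\end{proof}

Substituting $k=t/2$ in Propositions \ref{prop:OG10} and \ref{prop:OG6} proves Theorem \ref{thm:main}.

\end{document}
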